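\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\h}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\mathbf e}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathsf N}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Unitary processes with independent and stationary increments:\\
finite algebras and the absence of a universal noise}
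\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the von Neumann algebras over which all weakly continuous unitary processes with stationary and independent increments are Hudson-Parthasarathy flows. They are exactly the finite algebras, and over these no Gaussian condition and no domain assumption is needed. Over every other algebra the representation fails even approximately in norm, and it still fails when Fock space is replaced by any other fixed continuous tensor product. In particular we give an explicit quantum dynamical semigroup at the largest possible distance from all semigroups of standard (possibly unbounded) Lindblad form.
\end{abstract}

\section{Introduction}

A theorem of Sch\"urmann \cite{s1,s2} describes the weakly continuous unitary processes with stationary and independent increments whose initial space $\h$ is finite dimensional. Each of them can be realized on a symmetric Fock space $\Gamma(L^2(\mathbb R_+,\kk))$, where it solves a Hudson-Parthasarathy (HP) equation \cite{hp}
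\begin{equation}\label{hp}
dV_t=\sum_{\mu,\nu\ge0}V_t\,L^\mu_\nu\,\Lambda^\nu_\mu(dt),\qquad V_0=1 .
\end{equation}
The matrix of coefficients, acting in $\h\oplus(\h\otimes\kk)$, has the form
\begin{equation}\label{coef}
\begin{pmatrix}G&-L^*W\\ L&W-1\end{pmatrix},\qquad
\|Lv\|^2=-2\re\la v,Gv\ra,\quad W\text{ unitary}.
\end{equation}

For infinite dimensional $\h$, Sahu, Sch\"urmann and Sinha \cite{sss} obtained this representation for Gaussian processes ($W=1$) with norm continuous expectation semigroup; see \cite{jss} for non-stationary increments. Sahu and Sinha \cite{ss} treated weakly continuous Gaussian processes whose generators have a suitable common core. They left open what happens without the Gaussian condition and without the domain assumption.

For cocycles that already live on Fock space, the passage to an equation is studied in \cite{jou,fag,lw}. Tsirelson \cite{ts1} showed that classical Brownian motions in the unitary group are generated by Wiener processes. K\"ostler \cite{kos} has a stochastic Stone theorem for tracial noises, and conjectures an extension to measurable generators. On the negative side, there are continuous tensor products with a vacuum that are not Fock \cite{pow,ts2,lie}, and quantum dynamical semigroups whose generators are not of standard form \cite{hol,shw}. These examples exclude an exact representation on Fock space. They leave room for an approximate one, and for a representation on some larger space.

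Here we settle these questions in terms of the von Neumann algebra $\M\subseteq\B(\h)$ in which the process has its coefficients (Theorem \ref{main}).
\begin{itemize}
\item If $\M$ is finite, every weakly continuous process is equivalent to the solution of (\ref{hp}), with coefficients (\ref{coef}) on a dense domain. Sch\"urmann's theorem is the case of a matrix algebra.
\item If $\M$ is not finite, then for any given continuous tensor product there is a process whose reduced dynamics is at distance at least $1/2$, on every time interval $[0,t_0]$, from all the dynamics driven by that product. For $\M=\B(\h)$ the distance can be made equal to $2$, the maximum possible.
\end{itemize}
For Fock space the second statement rests on a simple random walk on a directed graph, which shows that standard semigroups are not norm dense among quantum dynamical semigroups (Corollary \ref{lind}). To turn the example into a unitary process we prove that every spatial semigroup has an adapted unitary dilation, once two dimensions are added to $\h$ (Theorem \ref{dil}). Skeide \cite{ske} dilated spatial semigroups by unitary cocycles, leaving the question of adaptedness open.

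\section{Notation and Preliminaries}

Inner products are linear in the second variable. Hilbert spaces are separable unless the contrary is said. We write $\B_1(\h)$ for the trace class, and $\rho_v=|v\ra\la v|$. A \emph{quantum dynamical semigroup} (QDS) on $\h$ is a strongly continuous semigroup of completely positive trace preserving maps on $\B_1(\h)$. For two such maps put
\[
d(\Phi,\Psi)=\sup_{\|v\|=1}\|\Phi(\rho_v)-\Psi(\rho_v)\|_1\le 2 .
\]
Both the operator norm and the diamond norm of $\Phi-\Psi$ dominate this distance. For a projection $Q$ and a unit vector $v$,
\begin{equation}\label{tv}
\Tr Q\Psi(\rho_v)\le \Tr Q\Phi(\rho_v)+\tfrac12 d(\Phi,\Psi).
\end{equation}
The \emph{entries} of an operator $A:\h\otimes E\to\h\otimes F$ are the operators $A(u,v)=(\la u|\otimes1)A(|v\ra\otimes1)$, $u,v\in\h$. We say that $A$ is \emph{over} $\M$ if $A(x\otimes1)=(x\otimes1)A$ for all $x\in\M'$.

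\subsection{Noises and Cocycles}

A \emph{noise} is a family $F=\{F_t:t>0\}$ of non-zero Hilbert spaces with associative unitary identifications $F_s\otimes F_t=F_{s+t}$. This is a product system in the sense of Arveson \cite{arv}, with no measurability required. Reversing the order of the factors gives the \emph{opposite} noise. A \emph{vacuum} is a family of unit vectors $\Omega_t\in F_t$ with $\Omega_s\otimes\Omega_t=\Omega_{s+t}$.

A \emph{cocycle} from a noise $E$ to a noise $F$ is a family of contractions $X_t:\h\otimes E_t\to\h\otimes F_t$ with
\[
X_{s+t}=X_s^{[1]}X_t^{[2]} .
\]
The superscript shows on which of the two noise factors the operator acts, together with $\h$. The adjoints $X_t^*$ form a cocycle between the opposite noises. The trivial noise is denoted by $\C$.

\begin{dfn}
A semigroup $Y$ on $\B_1(\h)$ is \emph{driven by} $F$ if there is an isometric cocycle $V$ from $\C$ to $F$ with $Y_t(\rho)=\Tr_{F_t}V_t\rho V_t^*$.
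\end{dfn}

The following construction is from \cite{bs,bm}. The space $F_t$ is the inductive limit of the spaces $B_{t_1}\otimes\dots\otimes B_{t_n}$ over the partitions of $[0,t]$.

\begin{lema}\label{incl}
Let $\beta_{s,t}:B_{s+t}\to B_s\otimes B_t$ be isometries of Hilbert spaces such that $(\beta_{r,s}\otimes1)\beta_{r+s,t}=(1\otimes\beta_{s,t})\beta_{r,s+t}$. Then there is a noise $F$, possibly non-separable, with $B_t\subseteq F_t$, whose identifications extend the $\beta_{s,t}$.
\end{lema}

\subsection{Fock Space and Standard Semigroups}

The spaces $\Gamma_t=\Gamma(L^2([0,t],\kk))$ form the \emph{Fock noise} $\Gamma$. Exponential vectors are written $\e(f)$, and the vacuum is $\e(0)$. Fix an orthonormal basis of $\kk$, and let $\kk_0$ be the countable set of its finite linear combinations over $\mathbb Q+i\mathbb Q$.

Let $\D\subseteq\h$ be a dense subspace, and let $\mathbb L=\left(\begin{smallmatrix}G&K\\L&W-1\end{smallmatrix}\right)$ be defined on the span of the vectors $v\oplus(v\otimes c)$, $v\in\D$, $c\in\kk_0$. Define $\mathbb L_{c,d}$ on $\D$ by
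\[
\la u,\mathbb L_{c,d}v\ra=\la u\oplus(u\otimes c),\mathbb L(v\oplus(v\otimes d))\ra .
\]
An adapted family of contractions $V_t$ \emph{solves} (\ref{hp}) with coefficients $\mathbb L$ if
\begin{equation}\label{weak}
\la u\otimes\e(f),(V_t-1)v\otimes\e(g)\ra=\int_0^t\la u\otimes\e(f),V_r\,\mathbb L_{f(r),g(r)}v\otimes\e(g)\ra\,dr
\end{equation}
for $u\in\h$, $v\in\D$ and $\kk_0$-valued step functions $f,g$. If $V$ is strongly continuous, the stochastic integrals exist and (\ref{hp}) holds on the vectors $v\otimes\e(g)$. If $V$ is also isometric, the quantum It\^o formula at $t=0$ gives
\[
\la Gu+K\alpha,v\ra+\la u,Gv+K\beta\ra+\la Lu+W\alpha,Lv+W\beta\ra=\la\alpha,\beta\ra
\]
for $u\oplus\alpha$ and $v\oplus\beta$ in the domain of $\mathbb L$ (see \cite{krp,fag,lw}). Equivalently,
\begin{equation}\label{ito}
\|Lv\|^2=-2\re\la v,Gv\ra,\qquad K=-L^*W,\qquad W\text{ is isometric}.
\end{equation}

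Next let $T_t=e^{tG}$ be a contraction semigroup, and let $L:\D(G)\to\h\otimes\kk$, with components $L_j$, satisfy $\|Lv\|^2\le-2\re\la v,Gv\ra$. The minimal semigroup \cite{dav} of the formal generator $\rho\mapsto G\rho+\rho G^*+\sum_jL_j\rho L_j^*$ equals $\Tr_{\Gamma_t}V_t\rho V_t^*$. Here $V$ is the cocycle from $\C$ to $\Gamma$ with $n$-particle kernels $T_{s_1}LT_{s_2-s_1}\cdots LT_{t-s_n}$; see \cite[Section II.B]{shw}. A QDS of this kind is called \emph{standard}. Since a QDS preserves the trace, $V$ is then isometric. Thus \emph{every standard QDS is driven by the Fock noise with $\kk=\ell^2$.}

Throughout the article $\tau_n=1/n!$. For $n\le N$, the space $F_{\tau_n}$ is a tensor power of $F_{\tau_N}$. For Fock space the next lemma is the toy Fock approximation \cite{att}.

\begin{lema}\label{toy}
For every noise $F$ there are finite rank projections $P_N$ on $F_{\tau_N}$ such that, for each $n$, the projections $P_{n,N}=P_N^{\otimes N!/n!}$ on $F_{\tau_n}$ tend strongly to $1$ as $N\to\infty$. For a Fock noise, $P_N$ can be taken of rank at most $N$.
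\end{lema}

\begin{proof}
Let $\{\xi_{n,i}\}_i$ be dense in $F_{\tau_n}$. When $P$ increases to $1$, so does every fixed tensor power of $P$. Hence we can choose $P_N$ with $\|(1-P_{n,N})\xi_{n,i}\|\le1/N$ for $n,i\le N$.

In the Fock case let $P_N$ project onto the span of $\e(0)$ and the constant one-particle functions with values in the span of the first $N-1$ basis vectors. Then $\|P_{n,N}\e(f)\|^2=\prod_I(1+a_I)$. Here $I$ runs over the subintervals of length $\tau_N$, and $a_I$ is the squared norm of the projection of $f1_I$ onto these constants. Since $\sum a_I\to\|f\|^2$ and $\max a_I\to0$, the product tends to $\|\e(f)\|^2$.
\end{proof}

\section{Unitary processes and their expectation semigroups}

Let $\{U_{s,t}:0\le s\le t\}$ be unitary operators on $\h\otimes\HH$, and let $\Omega\in\HH$ be a unit vector. A \emph{word} is a product of entries $U_{a,b}(u,v)$ and their adjoints. Let $\mathcal N_{s,t}$ be the von Neumann algebra generated by the words with all times in $[s,t]$. We call $U$ a \emph{process} if the following assumptions hold.

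\medskip\noindent{\bf Assumption A}
\begin{description}
\item[A1 (Evolution)] $U_{r,s}U_{s,t}=U_{r,t}$ for $r\le s\le t$.
\item[A2 (Independence)] If $x\in\mathcal N_{r,s}$ and $y\in\mathcal N_{s,t}$, then $xy=yx$ and $\la\Omega,xy\Omega\ra=\la\Omega,x\Omega\ra\la\Omega,y\Omega\ra$.
\item[A3 (Stationarity)] For a word $x$, the number $\la\Omega,x\Omega\ra$ is unchanged when all the times in $x$ are shifted by the same amount.
\end{description}
{\bf Assumption B (Weak continuity)} $\la\Omega,U_{0,t}(u,v)\Omega\ra\to\la u,v\ra$ as $t\to0$, for all $u,v\in\h$.

\medskip\noindent{\bf Assumption M (Minimality)} The vectors $x\Omega$, $x$ a word, are total in $\HH$.

\medskip
Assumption M is weaker than the minimality required in \cite{ss}. It can always be achieved by restriction, because the closed span of the $x\Omega$ reduces all entries.

Put $F_t=\overline{\mathcal N_{0,t}\Omega}$. By A3, shifting words by $s$ defines an isometry $S_s$ of $\HH$. By A1 and A2, the map $x\Omega\otimes y\Omega\mapsto xS_sy\Omega$ identifies $F_s\otimes F_t$ with $F_{s+t}$. So $F$ is a noise with vacuum $\Omega$, and the restrictions $U_t$ of $U_{0,t}$ to $\h\otimes F_t$ form a unitary cocycle from $F$ to $F$. Moreover $\HH=F_s\otimes F_{t-s}\otimes\HH$, and $U_{s,t}$ acts as $U_{t-s}$ on $\h$ and the middle factor. We denote by $\Pi_{[s,t]}$ the projection onto the vectors that are vacuum in the middle factor.

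Conversely, a unitary cocycle on a noise $F$ with vacuum defines in this way a family satisfying A, on the inductive limit of the spaces $F_s\cong F_s\otimes\Omega_t\subseteq F_{s+t}$.

The \emph{expectation semigroups} of the process are
\begin{gather*}
T_t=(1\otimes\la\Omega|)U_t(1\otimes|\Omega\ra),\\
Z_t(\rho)=\Tr_{F_t}U_t(\rho\otimes\rho_\Omega)U_t^*,\qquad
\check Z_t(\rho)=\Tr_{F_t}U_t^*(\rho\otimes\rho_\Omega)U_t .
\end{gather*}
By B, $T$ is a $C_0$-semigroup; its generator is denoted by $G$. We have
\begin{equation}\label{vac}
\|(U_t-1)v\otimes\Omega\|^2=\|(U_t^*-1)v\otimes\Omega\|^2=2\re\la v,(1-T_t)v\ra .
\end{equation}
Hence $Z$ and $\check Z$ are QDS. The reduced dynamics $Z$ is driven by $F$.

\begin{lema}\label{cont}
Let $U$ satisfy A, B and M, with $\HH$ not assumed separable. Then $(s,t)\mapsto U_{s,t}$ is strongly continuous. Consequently $\HH$ is separable and the semigroup $\{S_s\}$ is strongly continuous.
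\end{lema}

\begin{proof}
Fix $a\ge0$. Let $\HH_a$ be the closure of the union of the ranges of $\Pi_{[a-\delta,a+\delta]}$, $\delta>0$, the intervals being cut off at $0$. If $\Pi_{[s,t]}\zeta=\zeta$, then $\la\zeta,U_{s,t}\zeta\ra=\la\zeta,(T_{t-s}\otimes1)\zeta\ra$. Therefore
\begin{equation}\label{near}
U_{s,t}\zeta\to\zeta,\quad U_{s,t}^*\zeta\to\zeta\qquad\text{as }s,t\to a,\quad\zeta\in\h\otimes\HH_a .
\end{equation}

We claim that $\h\otimes\HH_a$ reduces every $U_{s,t}$. This is clear if $a\notin[s,t]$, so by A1 it remains to consider $U_{r,a}$ and $U_{a,t}$. For $\zeta\in\h\otimes\HH_a$, (\ref{near}) gives
\[
U_{r,a}\zeta=\lim_{\delta\to0}U_{r,a-\delta}\zeta,\qquad U_{a,t}^*\zeta=\lim_{\delta\to0}U_{a+\delta,t}^*\zeta,
\]
and both limits lie in $\h\otimes\HH_a$. Now suppose that $\Pi_{[a-\delta,a+\delta]}\zeta=\zeta$ with $\delta<t-a$, and let $\rho$ be the partial trace over $\HH$ of the vector state of $U_{a+\delta,t}\zeta$. As $\eps\to0$,
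\[
\|\Pi_{[a-\eps,a+\eps]}U_{a,t}\zeta\|^2=\Tr T_\eps Z_{\delta-\eps}(\rho)T_\eps^*\longrightarrow\Tr\rho=\|\zeta\|^2 .
\]
So $U_{a,t}\zeta\in\h\otimes\HH_a$. The same computation with $T^*$ and $\check Z$ applies to $U_{r,a}^*$, and the claim follows.

As $\Omega\in\HH_a$, Assumption M gives $\HH_a=\HH$. Now (\ref{near}) and A1 give strong continuity. Hence the vectors $x\Omega$ depend continuously on the times in the word $x$, which proves the last assertion.
\end{proof}

\section{Construction of the noise space over a finite algebra}

In this section $U$ is a process and $F$ is its noise. Following Tsirelson \cite{ts1,ts2} and Liebscher \cite{lie}, we count the intervals in which a vector differs from the vacuum. For a finite partition $\pi$ of $[0,t]$ into intervals, put $\N_\pi=\sum_{I\in\pi}(1-\Pi_I)$ on $F_t$. These operators commute, and they increase under refinement. Regard them as functions on a measure space, and let $\N_t$ be their essential supremum. It takes values in $\{0,1,\dots,\infty\}$ and is the limit of an increasing sequence of the $\N_\pi$. Clearly
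\[
\N_{s+t}=\N_s\otimes1+1\otimes\N_t,
\]
and $\N_t=0$ exactly on $\C\Omega$. Let $\mathcal K_t$ and $F_t^\circ$ be the subspaces of $F_t$ on which $\N_t=1$ and $\N_t<\infty$ respectively. Then $F^\circ$ is a noise contained in $F$. The first lemma is well known for measurable product systems \cite{lie}.

\begin{lema}\label{fock}
There are a Hilbert space $\kk$ and an isomorphism of $F^\circ$ onto the Fock noise over $\kk$ that takes $\Omega$ to $\e(0)$.
\end{lema}

\begin{proof}
We have $\mathcal K_{s+t}=(\mathcal K_s\otimes\Omega)\oplus(\Omega\otimes\mathcal K_t)$. So the closure $\mathcal K$ of $\bigcup_t\mathcal K_t$ in $\HH$ satisfies $\mathcal K=\mathcal K_s\oplus S_s\mathcal K$. By Lemma \ref{cont}, $S$ restricts to a strongly continuous semigroup of isometries of $\mathcal K$, and $\bigcap_sS_s\mathcal K=\{0\}$. By Cooper's theorem \cite{coo} such a semigroup is the right shift on some $L^2(\mathbb R_+,\kk)$. Thus $\mathcal K_t=L^2([0,t],\kk)$.

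The subspaces $\bigotimes_{I\in\pi}(\C\Omega\oplus\mathcal K_{|I|})$ of $F_t^\circ$ increase with $\pi$. Each contains the subspace where $\N_\pi=\N_t<\infty$, so their union is dense in $F_t^\circ$. The same spaces, with the same inclusions and products, have dense union in $\Gamma_t$.
\end{proof}

The next lemma is the place where finiteness enters. Compactness was used for a similar purpose, for classical processes, in \cite{ts1}.

\begin{lema}\label{nonexp}
Let $\M$ be finite. Let $V$ be an isometric cocycle over $\M$, from $\C$ to $F$ or to its opposite, such that $\|V_tv-v\otimes\Omega\|\to0$ as $t\to0$ for all $v\in\h$. Then $V_t\h\subseteq\h\otimes F_t^\circ$.
\end{lema}

\begin{proof}
Let $Y$ be the QDS defined by $V$. The operators $C_t=(1\otimes\la\Omega|)V_t$ form a $C_0$-semigroup of contractions; let $A$ be its generator.

{\bf 1.} We show that the dual maps $Y_t^*$ preserve the compact operators. Expanding $V_t$ in a basis of $F_t$ gives $Y_t^*(x)=\sum_ia_i^*xa_i$ with $a_i\in\M$ and $\sum_i a_i^*a_i=1$. Let $\tr$ be a faithful normal tracial state on $\M$. Since $\sum_i\tr(a_ia_i^*)=1$, the sum $\sum_ia_ia_i^*$ is a positive element of $L^1(\M,\tr)$. Its spectral projections for $[0,\lambda]$ increase to $1$, and for $w$ in the range of one of them
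\[
\Tr Y_t^*(|w\ra\la w|)=\sum_i\|a_i^*w\|^2\le\lambda\|w\|^2 .
\]
These $w$ form a dense subspace, which proves the assertion. On the compact operators the semigroup $Y^*$ is weakly, hence strongly, continuous.

Fix $t$, a unit vector $v$ and $\eps>0$. Choose a finite rank projection $q$ with $\Tr(1-q)Y_t(\rho_v)\le\eps$. The set $\{Y_s^*(q):s\le t\}$ is a norm compact set of compact positive contractions. So there is a finite rank projection $p$, with range in $\D(A^*)$, such that
\begin{equation}\label{tight}
Y_s^*(q)\le p+\eps,\qquad 0\le s\le t .
\end{equation}

{\bf 2.} Let $\pi$ be a partition of $[0,t]$. List the lengths $\delta_1,\dots,\delta_m$ of its intervals in the order in which the corresponding factors of $V_t$ act. Put $t_j=\delta_1+\dots+\delta_j$ and $\rho_j=Y_{t_j}(\rho_v)$. Write
\[
Y_{\delta_j}(\rho)=C_{\delta_j}\rho\,C_{\delta_j}^*+J_j(\rho),
\]
where $J_j$ is completely positive, and expand the products of these maps. Let $\sigma_{j,k}$ be the sum of the terms of $J_j(\rho_{j-1})$ that contain exactly $k$ factors $J$ in all. Let $\rho^{(k)}$ be the sum of the terms of $\rho_m$ that contain at least $k$ such factors. Then
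\[
\rho^{(k)}=\sum_jY_{t-t_j}(\sigma_{j,k})\le Y_t(\rho_v),\qquad
\Tr\rho^{(k)}=\|1_{\{\N_\pi\ge k\}}V_tv\|^2 .
\]
For a unit vector $u\in\D(A^*)$ we have
\[
\la u,J_j(\rho_{j-1})u\ra\le\la u,(\rho_j-\rho_{j-1})u\ra+2\delta_j\|A^*u\| .
\]
Summing over $j$ and over a basis of the range of $p$ gives $\sum_{j,k}\Tr p\sigma_{j,k}\le c$, with $c$ independent of $\pi$. By the choice of $q$ and by (\ref{tight}),
\[
\Tr\rho^{(k)}\le\eps+\sum_j\Tr Y_{t-t_j}^*(q)\sigma_{j,k}\le2\eps+\sum_j\Tr p\sigma_{j,k}.
\]
The left side decreases in $k$, so $\Tr\rho^{(k)}\le2\eps+c/k$ for every $\pi$. Hence $\|1_{\{\N_t=\infty\}}V_tv\|^2\le2\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{pro}\label{isfock}
If $U$ is a process over a finite algebra $\M$, then $F=F^\circ$.
\end{pro}

\begin{proof}
Identify $F^\circ$ with $\Gamma$. For $c\in\kk$ let $\varpi_t$ be the normalization of $\e(c1_{[0,t]})$. Then $\varpi_s\otimes\varpi_t=\varpi_{s+t}$ and $\|\varpi_t-\Omega\|\to0$. By (\ref{vac}), Lemma \ref{nonexp} applies to both $v\mapsto U_t(v\otimes\varpi_t)$ and $v\mapsto U_t^*(v\otimes\varpi_t)$. The cocycle identity now shows that $U_t$ and $U_t^*$ map $\h\otimes\e(f)$ into $\h\otimes F_t^\circ$ for every step function $f$. So $\h\otimes F_t^\circ$ reduces $U_t$ for every $t$. It follows that $F_t^\circ$ is invariant under $\mathcal N_{0,t}$. Since it contains $\Omega$, it equals $F_t$.
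\end{proof}

\section{Construction of a process from its semigroups}

A QDS $Z$ is \emph{spatial} if there is a $C_0$-semigroup $T$ on the underlying Hilbert space for which all the maps $\rho\mapsto Z_t(\rho)-T_t\rho T_t^*$ are completely positive. The expectation semigroups of a process are related in this way. Up to two dimensions, the converse also holds.

\begin{thm}\label{dil}
Let $Z$ be a spatial QDS on $\h_0$, and let $T$ be as above. There is a process with initial space $\h=\C w_-\oplus\h_0\oplus\C w_+$ whose expectation semigroups restrict to $T$ on $\h_0$ and to $Z$ on $\B_1(\h_0)$.
\end{thm}

In the rest of this section noises need not be separable. A unit vector $w\in\h$ is \emph{absorbing} for a cocycle $X$ from $E$ to $F$ if $X_t(w\otimes E_t)\subseteq w\otimes F_t$ for all $t$. The following lemma uses $w$ as a cemetery state.

\begin{lema}\label{step}
If $w$ is absorbing for $X$, there are a noise $F'\supseteq F$ and an isometric cocycle $X'$ from $E$ to $F'$ such that $X_t'-X_t$ has range in $w\otimes(F_t'\ominus F_t)$.
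\end{lema}

\begin{proof}
Let $\Delta_t=(1-X_t^*X_t)^{1/2}$, let $D_t$ be the closure of its range, and put $B_t=F_t\oplus D_t$. Then $X_t'\xi=X_t\xi+w\otimes\Delta_t\xi$ defines an isometry into $\h\otimes B_t$, which maps $w\otimes E_t$ into $w\otimes B_t$. Hence
\[
(X_s')^{[1]}(X_t')^{[2]}\xi=X_{s+t}\xi+w\otimes\gamma\xi,\qquad
\gamma\xi\in(D_s\otimes F_t)\oplus(B_s\otimes D_t).
\]
The two terms are orthogonal, so $\|\gamma\xi\|=\|\Delta_{s+t}\xi\|$. We can therefore define an isometry $\beta_{s,t}:B_{s+t}\to B_s\otimes B_t$ by the given identification on $F_{s+t}$ and by $\beta_{s,t}\Delta_{s+t}\xi=\gamma\xi$. It satisfies $(1\otimes\beta_{s,t})X_{s+t}'=(X_s')^{[1]}(X_t')^{[2]}$.

The two composite maps in Lemma \ref{incl} agree on $F_{r+s+t}$, and both carry $X'_{r+s+t}$ to the product of $X_r'$, $X_s'$ and $X_t'$. So they also agree on $D_{r+s+t}$. Lemma \ref{incl} now provides $F'$.
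\end{proof}

\noindent{\bf Proof of Theorem \ref{dil}.}
Let $p$ be the projection onto $\h_0$, and put $\widetilde T_t=1\oplus T_t\oplus1$. The formula
\[
\widetilde Z_t(\rho)=\widetilde T_t\rho\widetilde T_t^*+\big[Z_t(p\rho p)-T_tp\rho pT_t^*\big]
\]
defines a QDS on $\h$, as one checks block by block. Let $V_t:\h\to\h\otimes B_t$ be its minimal Stinespring isometries. By minimality there are unique isometries $\beta_{s,t}$ with $(1\otimes\beta_{s,t})V_{s+t}=V_s^{[1]}V_t^{[2]}$, and by uniqueness they satisfy the hypothesis of Lemma \ref{incl}. So $V$ becomes a cocycle from $E^0=\C$ to a noise $F^0$.

Since $\widetilde Z_t$ fixes $\rho_{w_+}$, we have $V_tw_+=w_+\otimes\Omega_t$, and $\Omega$ is a vacuum of $F^0$. Evaluating $\widetilde Z_t$ on $|v\ra\la w_+|$ gives $(1\otimes\la\Omega_t|)V_t=\widetilde T_t$. Also $V_tv\perp w_-\otimes F_t^0$ whenever $v\perp w_-$.

Call a cocycle $X$ \emph{admissible} if $w_+$ is absorbing for $X$ and $w_-$ is absorbing for $X^*$. We have just seen that $X^0=V$ is admissible. Because $w_+\perp w_-$, admissibility is preserved when Lemma \ref{step} is applied to $X$ with $w_+$, or to $X^*$ with $w_-$.

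Suppose that $X^n$ is an admissible isometric cocycle from $E^n$ to $F^n$. Apply Lemma \ref{step} to its adjoint with $w_-$, and take adjoints again. This gives a co-isometric cocycle $\widehat X$ from a noise $E^{n+1}\supseteq E^n$ to $F^n$, which extends $X^n$. Apply Lemma \ref{step} to $\widehat X$ with $w_+$. This gives an admissible isometric cocycle $X^{n+1}$ from $E^{n+1}$ to a noise $F^{n+1}\supseteq F^n$. If $\|\widehat X_t\xi\|=\|\xi\|$, then $X_t^{n+1}\xi=\widehat X_t\xi$. Therefore $X_t^{n+1}$ extends $X_t^n$, and its range contains $\h\otimes F_t^n$. On the completed unions $E$ and $F$ of these noises we obtain a \emph{unitary} cocycle $X$ from $E$ to $F$ that extends $V$.

It remains to make the two noises equal. Both have a vacuum, that of $E$ coming from $E^0$. Let $N_t$ be the tensor product of countably many copies of $E_t\otimes F_t$, taken with respect to the vacua. Renumbering the factors gives vacuum preserving isomorphisms of noises $E\otimes N\cong N\cong F\otimes N$. Through these, $X_t\otimes1$ becomes a unitary cocycle $U$ from $N$ to $N$, and $U_t(v\otimes\Omega)$ corresponds to $V_tv\otimes\Omega$. So its expectation semigroups are $\widetilde T$ and $\widetilde Z$, and A and B hold. Restrict $U$ so that M holds. The resulting space $\HH$ is separable by Lemma \ref{cont}. \qed

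\section{HP Flows: Equivalence and Its Failure}

We can now state the main result.

\begin{thm}\label{main}
Let $\M$ be a von Neumann algebra on $\h$.

\smallskip\noindent{\bf(i)} Suppose that $\M$ is finite, and let $U$ be a process over $\M$. There are a Hilbert space $\kk$ and a unitary $\Xi:\HH\to\Gamma(L^2(\mathbb R_+,\kk))$, intertwining the time shifts and taking $\Omega$ to $\e(0)$, such that
\[
V_t=(1\otimes\Xi)U_{0,t}(1\otimes\Xi^*)
\]
is the unique contractive solution of an HP equation (\ref{hp}) with coefficients (\ref{coef}) over $\M$. The domain is $\D=\bigcup_ne_n\h$, for some projections $e_n\in\M$ that increase to $1$.

\smallskip\noindent{\bf(ii)} Suppose that $\M$ is not finite, and let $F$ be any noise. There is a process over $\M$ whose reduced dynamics $Z$ satisfies
\[
\limsup_{t\to0}d(Z_t,Y_t)\ge\tfrac12
\]
for every semigroup $Y$ on $\B_1(\h)$ driven by $F$.

\smallskip\noindent{\bf(iii)} If $\M=\B(\h)$ and $\dim\h=\infty$, the process in {\bf(ii)} can be chosen so that the upper limit equals $2$ for every such $Y$.
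\end{thm}

Part (i) is proved first. Parts (ii) and (iii) occupy the two subsections that follow.

\medskip\noindent{\bf Proof of part (i).}
Lemma \ref{fock} and Proposition \ref{isfock} provide $\Xi$, so we may assume that $U$ is a cocycle on the Fock noise. We differentiate it by the method of associated semigroups \cite{fag,lw}; finiteness supplies the dense domain that this method needs. Write $c_t=c1_{[0,t]}$. The operators
\[
T_t^{c,d}=(1\otimes\la\e(c_t)|)\,U_t\,(1\otimes|\e(d_t)\ra),\qquad c,d\in\kk_0,
\]
form $C_0$-semigroups in $\M$. Their generators $G_{c,d}$ are affiliated with $\M$.

Enumerate the operators $G_{c,d}$ and $G_{c,d}^*$ as $A_1,A_2,\dots$. Choose spectral projections $p_{i,n}$ of $|A_i|$ for bounded intervals, increasing in $n$, with $\tr(1-p_{i,n})\le2^{-i-n}$. Then $e_n=\bigwedge_ip_{i,n}$ increases to $1$, and $\D=\bigcup_ne_n\h$ lies in every $\D(A_i)$. A closed densely defined operator affiliated with a finite algebra has no proper closed affiliated extension \cite[Chapter XVI]{mvn}. So $\D$ is a core for every $A_i$.

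Let $\iota_t:\h\otimes\kk\to\h\otimes\Gamma_t$ be the isometry $v\otimes c\mapsto t^{-1/2}v\otimes c_t$. By (\ref{vac}), for $v\in\D$ the following weak limits exist along a fixed ultrafilter converging to $t=0$:
\begin{gather*}
Lv=\lim t^{-1/2}\iota_t^*U_t(v\otimes\Omega),\qquad
\check Lv=\lim t^{-1/2}\iota_t^*U_t^*(v\otimes\Omega),\\
W=\lim\iota_t^*U_t\iota_t .
\end{gather*}
These operators are over $\M$. We have $\|\e(c_t)-\Omega-c_t\|=O(t)$, while $U_t-1$ and $U_t^*-1$ tend to $0$ on $v\otimes\e(c_t)$. So in $\la u\otimes\e(c_t),(U_t-1)v\otimes\e(d_t)\ra$ we may replace the exponential vectors by $\Omega+c_t$ and $\Omega+d_t$, with an error $o(t)$. Dividing by $t$ we get, for $u,v\in\D$,
\begin{multline*}
\la u,(G_{c,d}-\la c,d\ra)v\ra=\la u,Gv\ra+\la u\otimes c,Lv\ra\\
+\la\check Lu,v\otimes d\ra+\la u\otimes c,(W-1)v\otimes d\ra .
\end{multline*}
The case $c=0$ shows that $K=\check L^*$ is defined on $v\otimes d$. Thus $G_{c,d}=\mathbb L_{c,d}+\la c,d\ra$ on $\D$, with $\mathbb L$ as in Section 2.2.

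For an adapted contractive family $V$ put
\[
X_t=(1\otimes\la\e(f1_{[0,t]})|)V_t(1\otimes|\e(g1_{[0,t]})\ra).
\]
Equation (\ref{weak}) says that $X_tv=v+\int_0^tX_rG_{f(r),g(r)}v\,dr$ weakly, for $v\in\D$. Since $\D$ is a core, this holds if and only if $X_0=1$ and $X_b=X_aT_{b-a}^{c,d}$ whenever $f=c$ and $g=d$ on $(a,b)$. The cocycle $U$ has this property, and the property determines $V$. So $U$ is the unique contractive solution.

As $U$ is isometric and strongly continuous, (\ref{ito}) holds. Finally, conjugate $U_t^*$ by the time reversal of $\Gamma_t$. The result is a unitary cocycle on $\Gamma$ with associated semigroups $(T_t^{d,c})^*$. The argument above applies to it with the same $\D$ and with $W^*$ in place of $W$. Hence $W^*$ is isometric too. \qed

\subsection{A Markov Chain That Comes Down from Infinity}

Fix a noise $F$, and take $P_n$ from Lemma \ref{toy}. Choose positive integers $m_n$ with
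\begin{equation}\label{mn}
m_n\ge\operatorname{rank}P_n,\qquad m_{n+1}\ge2m_n\qquad(n\ge1).
\end{equation}
For a Fock noise we can take $m_n=n!$. Let $S$ be a countable set with $m_n$ points of \emph{level} $n$ for each $n\ge1$, and write $\ell(x)$ for the level of $x$. From $x$, the chain jumps at rate $j!$ to a uniformly chosen point of level $j$, for every $j\le\ell(x)+1$. If $\bar g_j$ is the mean of $g$ over level $j$, the generator is
\[
(Ag)(x)=\sum_{j\le\ell(x)+1}j!\,(\bar g_j-g(x)).
\]
We construct a transition function with these rates directly. Put $\lambda_n=\sum_{1\le j<n}j!$, so that $(n-1)!\le\lambda_n\le2(n-1)!$ for $n\ge2$, and put $q_x=\lambda_{\ell(x)+2}$.

\begin{lema}\label{chain}
There is a semigroup of stochastic matrices on $S$ of the form $p_t(x,y)=\delta_{xy}e^{-q_xt}+b_t(x,y)$, where
\begin{equation}\label{b}
0\le b_t(x,y)\le\frac1{m_j}\min\Big(j!\,t,\ \frac1{j+1}\Big),\qquad j=\ell(y).
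\end{equation}
\end{lema}

\begin{proof}
Let $\mathcal C_n$ be the space of functions that are constant on $\{\ell\ge n\}$. It is invariant under $A$, and on it $A$ generates a Markov chain on a finite set. So $e^{tA}$ is a positive unital semigroup on $\mathcal C=\bigcup_n\mathcal C_n$. Put
\[
p_t(x,y)=(e^{tA}1_{\{y\}})(x),\qquad u_n(t,x)=(e^{tA}1_{\{\ell\ge n\}})(x).
\]
For $n\ge2$ we have $A1_{\{\ell\ge n\}}=n!\,1_{\{\ell\ge n-1\}}-\lambda_{n+1}1_{\{\ell\ge n\}}$, and hence $\partial_tu_n=n!\,u_{n-1}-\lambda_{n+1}u_n$. If $n>\ell(x)$, then $u_n(0,x)=0$, so
\[
\sup_tu_n(t,x)\le\frac{n!}{\lambda_{n+1}}\sup_tu_{n-1}(t,x)\le\frac n{n+1}\sup_tu_{n-1}(t,x).
\]
Thus $u_n(t,x)\to0$ as $n\to\infty$, and $p_t$ is stochastic. It follows that $p_t$ represents $e^{tA}$ on all of $\mathcal C$, which gives the semigroup law.

Finally, $A1_{\{y\}}=(j!/m_j)1_{\{\ell\ge j-1\}}-q_y1_{\{y\}}$ for $j=\ell(y)$. Therefore
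\[
b_t(x,y)=\frac{j!}{m_j}\int_0^te^{-q_y(t-s)}u_{j-1}(s,x)\,ds .
\]
Since $0\le u_{j-1}\le1$ and $q_y\ge(j+1)!$, this gives (\ref{b}).
\end{proof}

On $\ell^2(S)$ define $T_t^S|x\ra=e^{-q_xt/2}|x\ra$ and
\begin{equation}\label{ZS}
Z_t^S(\rho)=T_t^S\rho\,T_t^S+\sum_{x,y}\la x|\rho|x\ra\,b_t(x,y)\,|y\ra\la y| .
\end{equation}
This map acts on the diagonal of $\rho$ by $p_t$, and multiplies the other matrix elements by $e^{-(q_x+q_y)t/2}$. So $Z^S$ is a QDS, and it is spatial because $b_t\ge0$.

From now on let $\h$ be a Hilbert space containing $\ell^2(S)\otimes\h'$ for some $\h'\ne\{0\}$. Let $Z$ be a QDS on $\h$ that agrees with $Z^S\otimes\mathrm{id}$ on the states supported in this subspace. Put $\h_n=\ell^2(\{\ell\ge n\})\otimes\h'$. The next lemma says that by time $\tau_n/2$ every state in $\h_n$ has moved almost entirely into $\h_{n+1}$, and has spread over many more than $m_n$ dimensions.

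\begin{lema}\label{spread}
Let $n\ge2$, let $v\in\h_n$ be a unit vector, and let $\tau_n/2\le t\le\tau_n$. Let $Q$ be a projection on $\h$ of rank at most $3m_n$, or the projection onto $\h\ominus\h_{n+1}$. Then $\Tr QZ_t(\rho_v)\le6/n$.
\end{lema}

\begin{proof}
Write $v=\sum_x|x\ra\otimes v_x$ and $v'=(T_t^S\otimes1)v$. Then
\[
Z_t(\rho_v)=\rho_{v'}+\sum_y|y\ra\la y|\otimes\sum_xb_t(x,y)\rho_{v_x}.
\]
The first term has trace at most $e^{-(n+1)!\,t}\le e^{-(n+1)/2}\le1/n$. By (\ref{b}), the terms with $\ell(y)<n$ have total trace at most $\lambda_n\tau_n\le2/n$. The terms with $\ell(y)\ge n$ form an operator of norm at most $1/(nm_n)$, and those with $\ell(y)=n$ have total trace at most $1/n$. Both cases follow.
\end{proof}

\subsection{Distance from the Driven Semigroups}

\begin{pro}\label{far}
Let $Z$ be as above, and let $Y$ be a semigroup on $\B_1(\h)$ driven by $F$.

\smallskip\noindent{\bf(a)} We have $\limsup_{t\to0}d(Z_t,Y_t)\ge1/2$.

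\smallskip\noindent{\bf(b)} If $\h'=\C$ and $\ell^2(S)$ has codimension at most $2$ in $\h$, then the upper limit equals $2$.
\end{pro}

\begin{proof}
Suppose not. Then the upper limit is smaller than $2\eps$, for some $\eps<1/4$ in case (a) and some $\eps<1$ in case (b). By (\ref{tv}) and Lemma \ref{spread} there is $n_0$ such that
\begin{equation}\label{Y}
\Tr QY_t(\rho_v)\le\eps
\end{equation}
for all $n\ge n_0$ and all $v,t,Q$ as in that lemma. Put
\[
\text{(a)}\quad\kappa=\tfrac12,\quad\gamma=\tfrac14(\tfrac14-\eps)^2;\qquad\qquad
\text{(b)}\quad\kappa=\tfrac12(1-\eps),\quad\gamma=\kappa^2 .
\]
Increase $n_0$ so that $n_0\gamma\ge2\kappa$.

Let $V$ be the cocycle that defines $Y$, and fix $N>n_0$. For $n\le N$ put
\begin{gather*}
\Psi_n(\rho)=\Tr_{F_{\tau_n}}(1\otimes P_{n,N})V_{\tau_n}\rho V_{\tau_n}^*,\\
f_n=1-\Psi_n^*(1)=V_{\tau_n}^*\big(1\otimes(1-P_{n,N})\big)V_{\tau_n}.
\end{gather*}
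Both $\Psi_n$ and $Y_{\tau_n}-\Psi_n$ are completely positive, and the cocycle identity gives $\Psi_n=(\Psi_{n+1})^{n+1}$. We prove by downward induction on $n$ that
\begin{equation}\label{claim}
\la v,f_nv\ra\ge\kappa\qquad\text{for all unit vectors }v\in\h_n,\quad n_0\le n\le N .
\end{equation}
This will be a contradiction, since $n_0$ and $\kappa$ do not depend on $N$, while $f_{n_0}\to0$ strongly as $N\to\infty$ by Lemma \ref{toy}.

Let $n=N$. By (\ref{mn}), the support $Q$ of $\Psi_N(\rho_v)$ has rank at most $m_N$. So (\ref{Y}) gives $\Tr\Psi_N(\rho_v)\le\Tr QY_{\tau_N}(\rho_v)\le\eps$. Hence $\la v,f_Nv\ra\ge1-\eps\ge\kappa$.

Now assume (\ref{claim}) for $n+1$, and suppose that $\la v,f_nv\ra<\kappa$ for a unit vector $v\in\h_n$. Write $f=f_{n+1}$ and $\sigma_j=(\Psi_{n+1})^j(\rho_v)$. Since $\Tr\sigma_j-\Tr\sigma_{j+1}=\Tr f\sigma_j$,
\begin{equation}\label{sum}
\sum_{j=0}^n\Tr f\sigma_j=\la v,f_nv\ra<\kappa,\qquad\text{and}\qquad\Tr\sigma_j>1-\kappa\quad(j\le n).
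\end{equation}
There are at least $n/2$ indices $j\le n$ with $j\tau_{n+1}\ge\tau_n/2$. Fix one of them and write $\sigma=\sigma_j$. As $\sigma\le Y_{j\tau_{n+1}}(\rho_v)$, we have $\Tr Q\sigma\le\eps$ for the projections $Q$ in (\ref{Y}). We show that $\Tr f\sigma\ge\gamma$. The sum in (\ref{sum}) is then at least $n\gamma/2\ge\kappa$, which is impossible and completes the induction.

In case (b), let $Q$ be the spectral projection of $f$ for $[0,\kappa)$. By the induction hypothesis its range meets $\h_{n+1}$ only in $0$. So its rank is at most the codimension of $\h_{n+1}$, which is at most $2+m_1+\dots+m_n\le3m_n$. Therefore
\[
\Tr f\sigma\ge\kappa\Tr(1-Q)\sigma\ge\kappa(1-\kappa-\eps)=\gamma .
\]

In case (a), let $R$ be the projection onto $\h_{n+1}$, and put $s=\Tr\sigma\in(\frac12,1]$. The induction hypothesis gives $\|R(1-f)^{1/2}\|^2\le1/2$. Using the Hilbert-Schmidt norm and $0\le f\le1$,
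\begin{align*}
\sqrt{s-\eps}\le\|R\sigma^{1/2}\|_2&\le\|R(1-f)\sigma^{1/2}\|_2+\|f\sigma^{1/2}\|_2\\
&\le\sqrt{s/2}+\sqrt{\Tr f\sigma}.
\end{align*}
Hence $\sqrt{\Tr f\sigma}\ge\frac12(s/2-\eps)\ge\sqrt\gamma$.
\end{proof}

\noindent{\bf Proof of parts (ii) and (iii) of Theorem \ref{main}.}
Apply Theorem \ref{dil} to $Z^S$. It gives a process $U^S$ with initial space $\h^S=\C\oplus\ell^2(S)\oplus\C$. For (iii), identify $\h$ with $\h^S$ and use Proposition \ref{far}(b).

If $\M$ is not finite, it has a non-zero properly infinite direct summand. So there is a decomposition $\h=(\h^S\otimes\h')\oplus\h''$, with $\h'\ne\{0\}$, in which $\M$ contains $(\B(\h^S)\otimes1)\oplus\C1$. Then $(U^S\otimes1_{\h'})\oplus1$ is a process over $\M$, and Proposition \ref{far}(a) applies to its reduced dynamics. \qed

\medskip
Proposition \ref{far}(b), with the Fock noise and $\h=\ell^2(S)$, also gives a statement about semigroups alone.

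\begin{coro}\label{lind}
Let $S$ have $n!$ points of level $n$, so that the chain jumps at rate one from $x$ to each $y$ with $\ell(y)\le\ell(x)+1$. Then, for every standard QDS $Y$ on $\ell^2(S)$ and every $t_0>0$,
\[
\sup_{0<t\le t_0}d(Z_t^S,Y_t)=2 .
\]
\end{coro}

\begin{rmrk}
If the noise of a process embeds in $F$, its reduced dynamics is driven by $F$. So no Arveson system, of whatever type, contains the noises of all processes. Regularity of the expectation semigroup does not help, since in the process of part (iii) the operators $T_t$, $t>0$, are positive and compact. We do not know whether $1/2$ can be replaced by $2$ in part (ii) for every algebra that is not finite.
\end{rmrk}

\begin{rmrk}
The supremum over initial states in the definition of $d$ is essential. Every QDS is the strong limit, as $\delta\to0$, of the standard semigroups $\exp(t(Z_\delta-1)/\delta)$.
\end{rmrk}

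\begin{rmrk}
The non-standard generators of \cite{hol,shw} arise from a reset to a fixed state after each explosion. This mechanism does not by itself force a positive distance. Let $p_t$ be the birth process on $\{0,1,\dots\}$ with rates $2^n$, restarted at $0$ after each explosion. Let $p_t^\eps$ be the non-explosive chain with the same holding rates, in which each jump is redirected to $0$ with probability $\eps$. For $|g|\le1$ put $g_r=p_rg$. The explosion time from $n+1$ has mean $2^{-n}$ and tail at most $Ce^{-3\cdot2^{n-1}r}$, and $|\partial_rg_r(0)|\le2$. Hence
\[
|g_r(n+1)-g_r(0)|\le C'\big(e^{-3\cdot2^{n-1}r}+2^{-n}\big)
\]
with an absolute constant $C'$. Dynkin's formula and the inequality $p_s^\eps(x,n)e^{-2^n(t-s)}\le p_t^\eps(x,n)$ now give
\[
|p_t^\eps g(x)-p_tg(x)|\le\eps\sum_n\int_0^tp_s^\eps(x,n)\,2^n\,|g_{t-s}(n+1)-g_{t-s}(0)|\,ds\le C'\eps(2+t).
\]
So the QDS attached to $p_t$ as in (\ref{ZS}) is a limit of standard ones in the distance $d$, locally uniformly in $t$.
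\end{rmrk}

\end{document}
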